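\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Index}[1]{\mathrm{Index}_{#1}}
\newcommand{\cat}{\operatorname{cat}}

\title{The Index of Configuration Spaces via One Cup Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Blagojevi\'c, L\"uck \& Ziegler that computes the Fadell--Husseini index of $F(\RR^d,p)$ for the group $\ZZ/p$ and bounds the index of $F(\RR^d,p^k)$ for the group $(\ZZ/p)^k$. It needs neither the cohomology ring of the configuration space nor a spectral sequence. Its ingredients are general position, an explicit open cover, and one class of degree one with twisted coefficients.

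The method also gives the first non-zero partial index, and the Lusternik--Schnirelmann category of $F(\RR^d,p^k)/\Sym_{p^k}$. Finally, it shows that a sharpness assertion of the original paper fails for four points in $\RR^d$, $d\ge3$.
\end{abstract}

\section{Introduction and statement of main results}

\subsection{Configuration spaces}

Let $F(\RR^d,n)$ be the space of $n$-tuples of pairwise distinct points of $\RR^d$, with its free action of the symmetric group $\Sym_n$. Throughout, $p$ is a prime, $k\ge1$, $d\ge2$, and
\[
G:=(\ZZ/p)^k,\qquad q:=p^k,\qquad r:=q-q/p,\qquad N:=(d-1)r .
\]
We label $q$ points by the elements of $G$. Thus $F(\RR^d,q)$ is the space of injective maps $G\to\RR^d$, $g\mapsto x_g$, and $G$ acts by translating the labels.

\subsection{The Fadell--Husseini index}

For a $G$-space $X$ put $X_G:=\EE G\times_GX$ and $H^*_G(X;L):=H^*(X_G;L)$, where $L$ is an $\FF_p[G]$-module. Coefficients that are not displayed are $\FF_p$. A class in $H^*(G;L)$ \emph{vanishes on $X$} if its pullback to $H^*_G(X;L)$ is zero. The classes in $H^*(G)$ that vanish on $X$ form the \emph{Fadell--Husseini index} $\Index{G}(X)$, see \cite{FH}.

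Our aim is a simple proof of the main result of Blagojevi\'c, L\"uck \& Ziegler \cite[Theorems 6.1 and 6.3]{BLZ}.

\begin{theorem}\label{th:main}
For every prime $p$ and all $d\ge2$, $k\ge1$:
\begin{compactenum}[\rm (1)]
\item $\Index{(\ZZ/p)^k}(F(\RR^d,p^k))\subseteq H^{\ge(d-1)(p^k-p^{k-1})+1}((\ZZ/p)^k)$;
\item $\Index{\ZZ/p}(F(\RR^d,p))= H^{\ge(d-1)(p-1)+1}(\ZZ/p)$.
\end{compactenum}
\end{theorem}

\noindent The idea is to let the points collide, as long as more than $q/p$ distinct points remain. The resulting space $U$ is $(dr-2)$-connected by general position. It is covered by the configuration space and $r-1$ further open sets. Each of these costs one degree, which leaves $(dr-1)-(r-1)=N$. The complete proof is in Sections~\ref{sec:cover} and~\ref{sec:index}.

\subsection{Further results and applications}

The last two sections are not needed for Theorem~\ref{th:main}. They treat the other statements of \cite{BLZ} on the size of the index, and an application:
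\begin{compactenum}[\rm (1)]
\item the first non-zero partial index of $F(\RR^d,q)$ is the $(N+2)$nd one, in Theorem~\ref{th:partial};
\item the assertion \cite[Theorem 7.1(ii)]{BLZ}, that the index always has a non-zero element of degree $N+1$, is false, in Theorem~\ref{th:four};
\item an Euler class of degree $(d-1)(q-1)$ lies outside the index for a $p$-Sylow subgroup of $\Sym_q$, in Theorem~\ref{th:sylow};
\item $\cat(F(\RR^d,q)/\Sym_q)=(d-1)(q-1)$, in Corollary~\ref{cor:cat}.
\end{compactenum}

\subsection{Connections with earlier results}

\subsubsection{Proofs based on the cohomology of the configuration space}

Part (2) of Theorem~\ref{th:main} can be deduced from the Vanishing Theorem of F.~Cohen \cite[Theorem 8.2]{Cohen}. The bound in part (1) also appears in work of Karasev \cite[Lemma 5]{Kar}. These proofs and the one in \cite{BLZ} share a plan. First $H^*(F(\RR^d,q))$ is analyzed as a module, using its presentation or an equivariant Goresky--MacPherson formula. Then the differentials in the spectral sequence of the Borel construction are controlled. Knudsen \& Li \cite{KL} give a recent treatment of this spectral sequence for the symmetric group. Both steps are absent from our proof.

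\subsubsection{Proofs based on cell decompositions}

The Euler class statement (3) and its consequence (4) are known. They follow from a computation of incidence numbers of Fox--Neuwirth cells \cite{FN}, carried out by Vassiliev \cite{Vas} for $d=2$, and by Karasev \cite[Lemma 6]{Kar} and Blagojevi\'c \& Ziegler \cite{BZ} in general; see also Roth \cite{Roth}. That computation concerns the top degree and does not give Theorem~\ref{th:main}(1) for $k>1$. We use the cells only for the standard upper bound on the dimension, and compute no incidence numbers.

\subsubsection{Covering arguments}

The closest precursor of our proof is due to Karasev \& Volovikov \cite[Section 5]{KV}. For $G=\ZZ/p$ they sort tuples by the number of distinct points, and obtain a lower bound for the \emph{genus} of the configuration space. For $k>1$ they quote the spectral sequence bound of \cite{Kar}. We borrow their stratification and truncate it at $q/p$ points.

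To pass from such a cover to the index we use a Berstein--Schwarz class \cite{Ber,Sch}. Its version relative to a subgroup is studied in \cite{BCE,EFMO}; we take it relative to all proper subgroups at once. The key point is Lemma~\ref{lem:theta}, which rests on the usual localization argument for elementary abelian groups \cite{Hsiang}. It turns Theorem~\ref{th:cover}, a relative of Volovikov's product inequality for partial indexes \cite{Vol}, into a plain cup product estimate.

\section{A covering theorem for elementary abelian groups}\label{sec:cover}

All the algebra needed for Theorem~\ref{th:main} is contained in the following statement.

\begin{theorem}\label{th:cover}
Let $U$ be an $n$-connected $G$-space, $n\ge0$, covered by invariant open sets $X,O_1,\dots,O_m$. Suppose that each $O_j$ has a continuous $G$-map to a finite discrete $G$-set without $G$-fixed points. Then $\Index{G}(X)$ has no non-zero element of degree $\le n+1-m$.
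\end{theorem}

We begin by introducing two cohomology classes. Recall that $H^*(G)$ is a free module over a polynomial ring $\FF_p[t_1,\dots,t_k]$. The linear forms in the $t_i$ are the characters $G\to\FF_p$ if $p=2$, and their Bocksteins if $p$ is odd. Let $\xi$ be the product of all non-zero linear forms. It is not a zero divisor in $H^*(G)$. It restricts to zero on every proper subgroup, because such a subgroup lies in the kernel of a non-zero character.

Let $A$ be the disjoint union of the orbits $G/K$ over all proper subgroups $K<G$. Every finite $G$-set without fixed points maps to $A$. Consider the augmentation sequence
\begin{equation}\label{eq:aug}
0\longrightarrow I\longrightarrow \FF_p[A]\longrightarrow\FF_p\longrightarrow0
\end{equation}
with connecting homomorphism $\delta$, and put $\theta:=\delta(1)\in H^1(G;I)$.

\begin{lemma}\label{lem:theta}\quad
\begin{compactenum}[\rm (i)]
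\item The class $\theta$ vanishes on every $G$-space that has a $G$-map to $A$.
\item If $0\ne u\in H^*(G)$, then $u\,\theta^m\ne0$ in $H^*(G;I^{\otimes m})$ for all $m\ge0$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) The inclusion $A\to\FF_p[A]$ is an element of $H^0_G(A;\FF_p[A])$ that lifts $1$. Hence $\theta=\delta(1)$ vanishes on $A$, and so on every space that maps to $A$.

(ii) Tensoring \eqref{eq:aug} with a module $L$ gives the exact sequence
\[
H^*(G;L\otimes\FF_p[A])\longrightarrow H^*(G;L)\xrightarrow{\ w\,\mapsto\,\pm w\theta\ }H^{*+1}(G;L\otimes I),
\]
see \cite[Section V.3]{Brown}. By Shapiro's lemma the first term is $\bigoplus_{K<G}H^*(K;L)$, on which $H^*(G)$ acts by restriction. So $\xi$ annihilates it, and therefore $w\theta=0$ implies $\xi w=0$. Applying this $m$ times, we see that $u\theta^m=0$ implies $\xi^mu=0$, and hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
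Let $u\in\Index{G}(X)$ have degree $\le n+1-m$. The class $u$ vanishes on $X$, and $\theta$ vanishes on each $O_j$. On $U$ they therefore lift to classes relative to $X$ and to $O_j$, respectively. The product of these lifts lies in the cohomology of $U$ relative to $X\cup O_1\cup\dots\cup O_m=U$. So $u\theta^m$ vanishes on $U$.

The fibration $U_G\to\BB G$ has an $n$-connected fiber, so it is injective on cohomology in degrees $\le n+1$, for all local coefficients. Hence $u\theta^m=0$, and $u=0$ by Lemma~\ref{lem:theta}(ii).
\end{proof}

\section{Fadell--Husseini index of the configuration space}\label{sec:index}

\subsection{Estimate of $\Index{(\ZZ/p)^k}(F(\RR^d,p^k))$}\label{sec:estimate}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $U$ be the space of maps $x\colon G\to\RR^d$ that take more than $q/p$ values. Its complement in $(\RR^d)^G$ is a finite union of linear subspaces of codimension $d(q-q/p)=dr$. By general position, $U$ is $(dr-2)$-connected.

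For a partition $\pi$ of the set $G$ into more than $q/p$ blocks, define the open set
\[
O_\pi:=\bigl\{x:\ |x_g-x_h|<|x_{g'}-x_{h'}|\ \text{ whenever } g\sim_\pi h\text{ and }g'\not\sim_\pi h'\bigr\}.
\]
Here $g=h$ is allowed. Thus points from different blocks are distinct, and $O_\pi\subseteq U$. These sets have three properties.
\begin{compactitem}
\item They cover $U$, since $x\in O_\pi$ when $\pi$ is the partition into the fibers of $x$. For the partition into singletons, $O_\pi=F(\RR^d,q)$.
\item If $\pi\ne\sigma$ have the same number of blocks, then $O_\pi\cap O_\sigma=\emptyset$. Indeed, neither partition refines the other. So some pair $g,h$ is joined only by $\pi$, some pair $g',h'$ is joined only by $\sigma$, and the two sets impose opposite inequalities.
\item A partition with $j$ blocks, $q/p<j<q$, is not $G$-invariant. Otherwise $G$ would permute its blocks transitively, and $j$ would divide $q$.
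\end{compactitem}
For $q/p<j<q$, let $O_j$ be the union of the $O_\pi$ over all $\pi$ with $j$ blocks. Sending $O_\pi$ to $\pi$ is a continuous $G$-map from $O_j$ to a finite $G$-set without fixed points. These $r-1$ sets and $F(\RR^d,q)$ cover $U$. By Theorem~\ref{th:cover}, the index of $F(\RR^d,q)$ is zero in degrees $\le(dr-1)-(r-1)=N$.
\end{proof}

\subsection{Calculation of $\Index{\ZZ/p}(F(\RR^d,p))$}

The opposite inclusion for $k=1$ is a matter of dimension. We include the classical argument with the cells of Fox \& Neuwirth \cite{FN}.

\begin{lemma}\label{lem:dim}
Let $K\le\Sym_n$, $M:=F(\RR^d,n)/K$ and $D:=(d-1)(n-1)$. Then $H^i(M)=0$ for $i>D$. Moreover $\cat(M)\le D$, that is, $M$ is covered by $D+1$ open sets that are null-homotopic in $M$.
\end{lemma}

\begin{proof}
Order the points of a configuration $x$ lexicographically, and record how many initial coordinates each point shares with the next one. The configurations with the same order and the same record form a \emph{cell}. It is an open convex subset of a linear subspace of codimension
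\[
c(x)=\sum_{j=1}^{d-1}(n-n_j(x))\le D,
\]
where $n_j(x)$ counts the distinct projections of the points to the first $j$ coordinates. The group $\Sym_n$ permutes the cells freely.

Under a small perturbation of $x$ no $n_j$ decreases, and if none increases then $x$ stays in its cell. Hence $M_s:=\{c\le s\}/K$ is open, and $M_s\setminus M_{s-1}$ is a closed submanifold of $M_s$ of codimension $s$ whose components are cells. By the Thom isomorphism, $H^*(M_s,M_{s-1})$ is concentrated in degree $s$. Since $M_{-1}=\emptyset$ and $M_D=M$, the first claim follows. For the second, take tubular neighborhoods of these $D+1$ submanifolds. They have contractible components, and $M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
The action is free, so $H^i_{\ZZ/p}(F(\RR^d,p))=H^i(F(\RR^d,p)/(\ZZ/p))=0$ for $i>(d-1)(p-1)$. Thus the index contains all classes of these degrees. By part (1) it is zero in all other degrees.
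\end{proof}

\section{Partial indexes and sharpness}\label{sec:partial}

The partial index $\Index{G}^s(X)$ is the kernel of $H^*(G)\to E_s^{*,0}$ in the Serre spectral sequence of $X_G\to\BB G$. In this section we abbreviate $F:=F(\RR^d,q)$ and prove two theorems. The first one consists of the remark following \cite[Theorem 6.3]{BLZ} and of \cite[Theorem 7.1(i)]{BLZ}.

\begin{theorem}\label{th:partial}
$\Index{G}^{N+1}(F)=0$ and $\Index{G}^{N+2}(F)\ne0$.
\end{theorem}

\begin{theorem}\label{th:four}
Let $G=(\ZZ/2)^2$ and $d\ge3$. Then $\Index{G}(F(\RR^d,4))$ is zero in all degrees $\le N+1=2d-1$.
\end{theorem}

The second theorem contradicts \cite[Theorem 7.1(ii)]{BLZ}. The argument given there takes for granted that certain generators of $E_2^{0,N}$ survive to $E_{N+1}$. Theorem~\ref{th:main} is not affected.

We use the following standard fact. If $T$ is a real representation of $G$ with $T^G=0$, then its mod $p$ Euler class $e(T)$ is a product of non-zero linear forms, one for each irreducible summand. By the Gysin sequence, $H^*_G(S(T))=H^*(G)/\langle e(T)\rangle$.

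\subsection{Proof of Theorem~\ref{th:partial}}

For the first claim we repeat the proof of Theorem~\ref{th:main}(1) relative to a skeleton of $\BB G$. Let $u\in\Index{G}^{N+1}(F)$ have degree $i$; we may assume that $i>N$. Choose an open set $B\subseteq\BB G$ that deformation retracts onto the $(i-N-1)$-skeleton, and write $X_B$ for its preimage in $X_G$. Then $u$ lifts uniquely to $H^i(\BB G,B)$. By the construction of the spectral sequence from the skeleta, $u$ is zero in $E_{N+1}$ exactly when this lift vanishes in $H^i(F_G,F_B)$.

The cover from Section~\ref{sec:estimate} now shows that $u\theta^{r-1}$ lies in the kernel of
\[
H^*(\BB G,B;I^{\otimes(r-1)})\longrightarrow H^*(U_G,U_B;I^{\otimes(r-1)}).
\]
The pair $(\BB G,B)$ has no cohomology below degree $i-N$, and the fiber $U$ is $(dr-2)$-connected. So this kernel lies in degrees $\ge i-N+dr=i+r$. Since $u\theta^{r-1}$ has degree $i+r-1$, it is zero, and $u=0$ by Lemma~\ref{lem:theta}(ii).

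For the second claim, let $H\le G$ have order $p$. Let $Y\supseteq F$ be the space of all $x\in V:=(\RR^d)^G$ that are injective on each coset of $H$. As $Y\cong F(\RR^d,p)^{q/p}$, Lemma~\ref{lem:dim} and the K\"unneth formula give $H^i(Y)=0$ for $i>N$. Hence
\[
\Index{G}(Y)=\Index{G}^{N+2}(Y)\subseteq\Index{G}^{N+2}(F).
\]
The space $Y$ misses $V^H$, so it maps to the sphere $S(V/V^H)$. Thus its index contains $e(V/V^H)\ne0$.\qed

\subsection{Proof of Theorem~\ref{th:four}}

Let $\chi_1,\chi_2,\chi_3\colon G\to\{\pm1\}$ be the non-trivial characters. They correspond to classes $t_1$, $t_2$ and $t_3=t_1+t_2$ in $H^*(G)=\FF_2[t_1,t_2]$. Let $V_i$ be $\RR^d$ with $G$ acting by $\chi_i$, and put $X:=S(V_1\oplus V_2)\times S(V_3)$. Two applications of the Gysin sequence give
\[
\Index{G}(X)=\langle t_1^dt_2^d,\ t_3^d\rangle .
\]
To $(a,b,c)\in X$ assign, equivariantly, the four points $x_g:=\chi_1(g)a+\chi_2(g)b+2\chi_3(g)c$. Up to sign, their differences are $2(a\pm b)$, $2(a\pm2c)$ and $2(b\pm2c)$. Since $|a|,|b|\le1=|c|$, the open set $\{a\ne\pm b\}$ maps to $F(\RR^d,4)$. On the open set where the inner product $a\cdot b$ is non-zero, its sign is a $G$-map to $G/\ker\chi_3$. So $t_3$ vanishes on this set. The two sets cover $X$.

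Let $u\in\Index{G}(F(\RR^d,4))$ have degree $\le2d-1$. Then $ut_3$ vanishes on $X$, so
\[
ut_3=\lambda\,t_1^dt_2^d+v\,t_3^d\qquad\text{with }\lambda\in\FF_2,\ v\in H^*(G).
\]
Reducing modulo $t_3$ gives $\lambda=0$, and so $t_3^{d-1}$ divides $u$. By the symmetry among the three characters, $(t_1t_2t_3)^{d-1}$ divides $u$. For $d\ge3$ we have $3d-3>2d-1$, hence $u=0$.\qed

\section{Two applications}

\subsection{The Euler class for a Sylow subgroup}

Let $W_n:=\{y\in\RR^n:\sum y_i=0\}$. Let $P_k\le\Sym_q$ be the $p$-Sylow subgroup defined by $P_1:=\ZZ/p$ and $P_k:=P_{k-1}\wr\ZZ/p$. Write $e_k\in H^{(d-1)(q-1)}(P_k)$ for the mod $p$ Euler class of $W_q^{\oplus(d-1)}$. We reduce the prime power case to the prime case by nesting configurations. This is a known device, see Gromov \cite{Gromov} and Blagojevi\'c \& Sadovek \cite{BS}.

\begin{theorem}\label{th:sylow}
$e_k\notin\Index{P_k}(F(\RR^d,q))$. Consequently, no $P_k$-equivariant map $F(\RR^d,q)\to S(W_q^{\oplus(d-1)})$ exists.
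\end{theorem}

\begin{proof}
The class $e_1$ is non-zero of degree $(d-1)(p-1)$, so Theorem~\ref{th:main} settles the case $k=1$.

Let $k>1$, and put $m:=q/p$, $Y:=F(\RR^d,m)/P_{k-1}$ and $Z:=F(\RR^d,p)/P_1$. Identify $\RR^d$ with its open unit ball. Given $x\in F(\RR^d,p)$ and $p$ configurations of $m$ points, place the $i$th of them into the ball around $x_i$ of radius $\frac12\min_{j\ne l}|x_j-x_l|$. This defines a $P_k$-map
\[
F(\RR^d,m)^p\times F(\RR^d,p)\longrightarrow F(\RR^d,q).
\]
The orbit space of the source is a bundle $\rho\colon E\to Z$ with fiber $Y^p$, whose structure group $\ZZ/p$ permutes the factors. Since $W_q\cong W_m^{\oplus p}\oplus W_p$, the class $e_k$ pulls back to $a\cdot\rho^*e_1$, where $a$ restricts to $e_{k-1}^{\times p}$ on the fibers (for compatible orientations).

Triangulate $Y$ and $Z$. By induction there are mod $p$ cycles $y$ in $Y$ and $z=\sum z_\sigma\sigma$ in $Z$ with $\langle e_{k-1},y\rangle=\langle e_1,z\rangle=1$. The cellular cycle $y^{\times p}$ is $\ZZ/p$-invariant, because a cyclic shift is even for odd $p$ and signs do not matter for $p=2$. Therefore $\gamma:=\sum z_\sigma\,(y^{\times p}\times\sigma)$ is a well-defined cycle in $E$. Represent $e_1$ by a simplicial cocycle. Over each simplex the bundle is trivial and $a=e_{k-1}^{\times p}\times1$, so
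\[
\langle a\cdot\rho^*e_1,\gamma\rangle=\pm\langle e_{k-1},y\rangle^p\sum_\sigma z_\sigma\, e_1(\sigma)=\pm1 .
\]
Thus $e_k$ does not vanish on $F(\RR^d,q)$. It does vanish on $S(W_q^{\oplus(d-1)})$, which gives the second claim.
\end{proof}

The integral Euler class reduces to $e_k$, so it does not vanish on $F(\RR^d,q)$ either. Its coefficients are twisted by the orientation character, which is trivial if $p$ or $d$ is odd.

\subsection{The Lusternik--Schnirelmann category}

\begin{corollary}\label{cor:cat}
For every prime power $q$ and every $d\ge2$, $\ \cat(F(\RR^d,q)/\Sym_q)=(d-1)(q-1)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:dim} gives the upper bound. Suppose that $m+1$ null-homotopic open sets cover the quotient. The covering by $F(\RR^d,q)$ is trivial over each of them. As in \cite{Sch}, a partition of unity then gives an equivariant map from $F(\RR^d,q)$ to the join of $m+1$ copies of $\Sym_q$. This join is a free $P_k$-complex of dimension $m$, so all of $H^{>m}(P_k)$ vanishes on $F(\RR^d,q)$. By Theorem~\ref{th:sylow}, $m\ge(d-1)(q-1)$.
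\end{proof}

\end{document}
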